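\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\PSL}{{\rm PSL}(2,\C)}
\newcommand{\AH}{{\rm AH}(\Gamma)}
\newcommand{\Out}{{\rm Out}(\Gamma)}
\newcommand{\Aut}{{\rm Aut}(\Gamma)}
\newcommand{\cO}{\mathcal{O}(\Gamma)}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theoremnum}[proposition]{Theorem}
\newtheorem{claim}[proposition]{Claim}
\newtheorem{lemma}[proposition]{Lemma}

\title{Kleinian groups in domains of discontinuity:\\ a criterion on end invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a compact, orientable, hyperbolizable $3$-manifold whose boundary is non-empty and contains no torus. We determine, in terms of end invariants, exactly which discrete faithful representations of $\pi_1(M)$ lie in a domain of discontinuity for the action of ${\rm Out}(\pi_1(M))$ on the $\PSL$ character variety, and we show that a single domain contains them all. It follows that some domain of discontinuity crosses the boundary of the deformation space if and only if $M$ is not the product of a closed surface and an interval. This was previously known when $M$ has incompressible boundary or is a compression body.
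\end{abstract}

\section{Introduction and statement of results}

Fricke showed that the mapping class group of a closed surface acts properly discontinuously on Teichm\"uller space. The corresponding problem in dimension three is more delicate, because the discrete faithful representations now form a set with non-empty boundary. In this paper we determine which points of that boundary lie in a domain of discontinuity.

Throughout, $M$ is a compact, orientable, hyperbolizable $3$-manifold, other than a ball, whose boundary is non-empty and contains no torus. We write $\Gamma=\pi_1(M)$. Let $X(\Gamma)$ be the $\PSL$ character variety of $\Gamma$, and let $\AH\subset X(\Gamma)$ be the set of conjugacy classes of discrete faithful representations. The group $\Out$ acts on $X(\Gamma)$ by precomposition. A \emph{domain of discontinuity} is an open invariant subset of $X(\Gamma)$ on which this action is properly discontinuous. The basic example is the interior of $\AH$, which consists of the convex cocompact representations; see the survey \cite{survey}.

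When $M$ is the product of a closed surface and an interval, no domain of discontinuity meets $\partial\AH$, see \cite{lee1}. Minsky \cite{minsky} discovered that the opposite holds for handlebodies: the primitive stable representations form a domain of discontinuity containing points of $\partial\AH$. Such domains were then found by Canary and Storm \cite{cs} when $M$ has incompressible boundary and is not an $I$-bundle, and by Lee for twisted $I$-bundles \cite{lee1} and for compression bodies \cite{lee2}. This leaves the freely decomposable groups with a one-ended free factor that is not an orientable surface group. We settle the question for all $M$.

\begin{theorem}\label{exist}
There is a domain of discontinuity that contains the interior of $\AH$ and meets $\partial\AH$ if and only if $M$ is not the product of a closed surface and an interval.
\end{theorem}

The points of $\AH$ uniformize the various manifolds homotopy equivalent to $M$. When the boundary is compressible, these manifolds do not all behave in the same way.

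\begin{theorem}\label{types}
Let $N$ be a compact, orientable, hyperbolizable $3$-manifold with fundamental group $\Gamma$. Some point of $\partial\AH$ uniformizing $N$ lies in a domain of discontinuity if and only if $N$ is not the product of a closed surface and an interval, and at most one component of $\partial N$ is compressible.
\end{theorem}

\subsection{Outline of the paper}

Both theorems follow from a criterion that applies to every point of $\AH$. For $\rho\in\AH$, let $M_\rho$ be the compact manifold whose interior is $\Hp^3/\rho(\Gamma)$. The \emph{end lamination} $E(\rho)\subset\partial M_\rho$ is the union of the curves corresponding to the cusps and the ending laminations of the geometrically infinite ends. We say that $\rho$ is \emph{mobile} if one of the following holds:
\begin{enumerate}[(i)]
\item the core of some primitive essential annulus of $M_\rho$ is parabolic;
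\item some component $\lambda$ of $E(\rho)$ is disjoint from an essential disc $D$, and $D$ does not cut off a solid torus containing $\lambda$;
\item $M_\rho$ is homeomorphic to $F\times[0,1]$ for a compact surface $F$, in such a way that $F\times\{0\}$ faces a geometrically infinite end.
\end{enumerate}

\begin{theorem}\label{main}
A mobile point of $\AH$ lies in no domain of discontinuity. There is a domain of discontinuity $\cO$ that contains every point of $\AH$ that is not mobile.
\end{theorem}

Several special cases are known. Lee \cite{lee1} treated $I$-bundles over closed surfaces. Canary and Storm \cite{cs} showed that all of $\AH$ lies in a domain of discontinuity exactly when $M$ has no primitive essential annulus. Jeon, Kim, Ohshika and Lecuire \cite{jkol} identified the discrete faithful points of Minsky's domain, and Kim and Lee \cite{kl} did the same for Lee's domain in the case of compression bodies.

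Our starting point is the work of Anderson and Lecuire \cite{al}. For manifolds with incompressible boundary, they describe the strong topology by \emph{double incompressibility}, a condition on how the end invariants meet essential discs and annuli. They use this description to show that the modular group acts properly discontinuously in the strong topology, apart from $I$-bundles. The end lamination as a whole is always doubly incompressible. The point of Theorem \ref{main} is that proper discontinuity in the character variety is decided by a test of the same kind, applied to \emph{each component separately}.

Section \ref{background} contains the definitions, including that of $\cO$. In Section \ref{necessary} we exclude mobile points, by combining the elliptic perturbations of \cite{minsky,lee1} with Harnack's inequality. In Section \ref{action} we prove that $\cO$ is a domain of discontinuity. We work one vertex group at a time, as in \cite{cs,cls}, and we control the conjugating elements as in \cite[Section 7]{al}. Sections \ref{incomp} and \ref{comp} show that $\cO$ contains the points that are not mobile. The use there of Cannon--Thurston maps and homoclinic leaves follows \cite{jkol,kl}, and the use of Whitehead graphs of laminations goes back to Otal \cite{otal}. The theorems are deduced in Section \ref{proofs}. We do not treat torus boundary components, for which see \cite{cm}, and we make no claim about the maximality of $\cO$ away from $\AH$.

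\section{Background material and definitions}\label{background}

Subsequences keep the notation of the original sequence.

\subsection{Kleinian groups and $3$-manifolds}\label{manifolds}

Let $N$ be a compact, orientable, hyperbolizable $3$-manifold with fundamental group $\Gamma$. By Thurston's hyperbolization theorem, $N$ has a convex cocompact uniformization. Thus $\Gamma$ is a torsion-free hyperbolic group, and every finitely generated subgroup of $\Gamma$ is quasi-convex, see \cite{morgan}. For such subgroups $H$ and $K$, the intersection $H\cap K$ is finitely generated and $\partial H\cap\partial K=\partial(H\cap K)$ in $\partial\Gamma$, see \cite{ss}. A non-cyclic subgroup has trivial centralizer. We fix a Cayley graph, and we write $|\gamma|$ for word length and $\|\gamma\|=\lim|\gamma^n|/n$. We write $\ell_\sigma(\gamma)$ for the translation length of $\sigma(\gamma)$ in $\Hp^3$.

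A properly embedded disc in $N$ is \emph{essential} if its boundary is essential in $\partial N$. A properly embedded annulus is \emph{essential} if it is incompressible and not parallel into $\partial N$. It is \emph{primitive} if its core generates a maximal cyclic subgroup of $\Gamma$.

Let $Y\subset\partial N$ be a compact incompressible surface. The \emph{characteristic submanifold} of $(N,Y)$ is a union of solid tori and of $I$-bundles over surfaces of negative Euler characteristic, see \cite{js,joh}. Every essential annulus with boundary in $Y$ is isotopic into one of the solid tori or to a vertical annulus in one of the $I$-bundles. If $\chi(F)<0$, every $\pi_1$-injective map $(F\times I,F\times\partial I)\to(N,Y)$ that is not homotopic into $Y$ is homotopic into one of the $I$-bundles.

Every point of $\AH$ is a smooth point of $X(\Gamma)$, see \cite{kap}, and is a limit of convex cocompact representations, by the Density Theorem \cite{ns,oh}.

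\subsection{End invariants}\label{ends}

Let $\rho\in\AH$. By tameness \cite{agol,cg} we can fix an identification of $\Hp^3/\rho(\Gamma)$ with the interior of a compact manifold $M_\rho$. The cusps determine a multi-curve $P\subset\partial M_\rho$, whose components we call the \emph{parabolic curves}. Each of them generates a maximal cyclic subgroup, and every parabolic element is conjugate to a power of one of them.

Each component $F$ of $\partial M_\rho-P$ faces an end. When this end is geometrically infinite, $F$ contains simple closed curves whose geodesic representatives have bounded length and leave every compact set. The ending lamination of the end is minimal and fills $F$, see \cite{bon,can}. Its complementary regions in $F$ are ideal polygons and one crown along each boundary curve. The end lamination $E(\rho)$ is empty exactly when $\rho$ is convex cocompact. We give each of its components a transverse measure of full support.

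We need two instances of the double incompressibility of the end invariants, see \cite{bon,can,ns} and \cite[Section 2.9]{al}.

\begin{theoremnum}\label{doubly}
Let $\lambda$ be the ending lamination of an end facing $F$.
\begin{enumerate}[(a)]
\item There is $\eta>0$ such that $i(\lambda,\partial D)\geq\eta$ for every essential disc $D$ with $\partial D\subset F$.
\item If $M_\rho$ is a twisted $I$-bundle with horizontal boundary $F$, and $\tau$ is the involution of $F$ exchanging the ends of the fibres, then $\tau(\lambda)\neq\lambda$.
\end{enumerate}
\end{theoremnum}

We also use Mj's theorem on Cannon--Thurston maps \cite{mj,mjicm}; compare the formulation with parabolics in \cite{jkol}. Let $\widetilde E(\rho)$ be the preimage of $E(\rho)$ in the universal cover of $M_\rho$.

\begin{theoremnum}\label{ct}
The orbit map of $\rho$ extends continuously to an equivariant map $f:\partial\Gamma\to\widehat\C$. If two distinct points have the same image under $f$, then each of them is an endpoint of a leaf of $\widetilde E(\rho)$.
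\end{theoremnum}

The following consequence of Scott's theorem is well known.

\begin{lemma}\label{halfleaf}
Let $\lambda$ be an ending lamination filling an incompressible surface $F$, and let $\widetilde F$ be a lift of $F$ with stabilizer $H$. If an endpoint of a leaf of $\widetilde\lambda\cap\widetilde F$ lies in $\partial K$ for a finitely generated subgroup $K\subset\Gamma$, then $H\cap K$ has finite index in $H$.
\end{lemma}

\begin{proof}
The endpoint lies in $\partial(H\cap K)$. If the index were infinite, then by \cite{scott} the group $H\cap K$ would be the fundamental group of a proper subsurface of a finite cover of $F$. A half-leaf of the lift of $\lambda$ to this cover would accumulate only inside that subsurface. This is impossible, since the lift is again minimal and filling.
\end{proof}

\subsection{Splittings and lines}\label{splittings}

A \emph{line} is a pair of distinct points of $\partial\Gamma$. The \emph{axis} of a non-trivial element is its pair of fixed points.

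A \emph{disc system} in $N$ is a non-empty finite set of disjoint, pairwise non-parallel essential discs that cuts $N$ into balls and pieces with incompressible boundary. Its lift to the universal cover has a dual tree $T$, whose vertex stabilizers $G_v$ are trivial or one-ended. Each point of $\partial\Gamma$ either is an end of $T$ or lies in $\partial G_v$ for a unique vertex $v$. A line thus determines a geodesic of $T$, possibly a single vertex, which we call its \emph{itinerary}.

The points of $\partial\Gamma$ beyond an oriented edge $e$ form a non-empty open and closed set $\partial_e$. Hence the lines whose itinerary contains a given finite path of positive length form an open set. If the edges are oriented away from a fixed vertex, only finitely many of the sets $\partial_e$ have diameter above a given positive number. The sets $\partial_e$ for the edges leaving $v$ accumulate only on $\partial G_v$.

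Write $\Gamma$ as a free product of $k$ groups that are one-ended or infinite cyclic. We distinguish three cases, and in each we define a closed $\Aut$-invariant set of lines $\cL$.

\medskip\noindent\emph{The one-ended case: $k=1$.} Let $\cA$ be the set of non-trivial $\gamma\in\Gamma$ such that $\Gamma$ splits non-trivially over a cyclic group commensurable with $\langle\gamma\rangle$. We take $\cL$ to be the closure of the set of axes of elements of $\cA$.

In this case we let $T$ be the JSJ tree of $\Gamma$, see \cite{bow,lev}. It is $\Aut$-invariant and has finite quotient, its edge groups are infinite cyclic and generated by elements of $\cA$, and no two vertices with cyclic stabilizers are adjacent. Each non-cyclic vertex group $G_v$ is of one of two kinds. Either it is the fundamental group of a compact surface whose homotopically non-trivial simple closed curves all lie in $\cA$, or it is \emph{rigid}: only finitely many conjugacy classes of homomorphisms $G_v\to\Gamma$ are restrictions of automorphisms of $\Gamma$. For a closed surface group, $T$ is a point.

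\medskip\noindent\emph{The sporadic case: $k=2$ and $\Gamma$ is not free.} Here $\Gamma=A*B$ or $\Gamma=A*\Z$, with $A$ and $B$ one-ended. Every $N$ has a disc system consisting of a single disc, which is non-separating when $\Gamma=A*\Z$. By Kurosh's theorem, the dual tree $T$ does not depend on $N$ and is $\Aut$-invariant. We take $\cL$ to be the set of lines whose itinerary has at most one edge.

\medskip\noindent\emph{The general case: $k\geq3$, or $\Gamma$ is free of rank two.} A non-trivial element is \emph{separable} if it lies in a proper free factor. We take $\cL$ to be the closure of the set of axes of separable elements.

\subsection{Stable representations}\label{stable}

Fix a point $o\in\Hp^3$. Following \cite{minsky}, we call a representation $\sigma$ \emph{stable} if there is $K$ such that the orbit map $\gamma\mapsto\sigma(\gamma)o$ is a $(K,K)$-quasi-isometric embedding on every geodesic of the Cayley graph whose endpoints form a line of $\cL$. Stability is an open condition and $K$ can be chosen locally constant, by the local-to-global principle for quasi-geodesics. It is preserved by $\Aut$, because automorphisms are quasi-isometries that preserve $\cL$. It implies that
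\begin{equation}\label{displace}
\ell_\sigma(\gamma)\geq\|\gamma\|/K\qquad\text{whenever the axis of $\gamma$ lies in $\cL$.}
\end{equation}

A subgroup of $\PSL$ is \emph{non-elementary} if it contains two loxodromic elements with no common fixed point. We define $\cO\subset X(\Gamma)$ to be the set of classes of stable representations with non-elementary image. In the one-ended and sporadic cases we require in addition that every non-cyclic vertex group of $T$ have non-elementary image. This set is open and $\Out$-invariant, and a point of $\AH$ lies in it as soon as it is stable.

\begin{lemma}\label{criterion}
Let $\rho\in\AH$. If no line of $\cL$ shares an endpoint with a leaf of $\widetilde E(\rho)$, then $\rho$ is stable.
\end{lemma}

\begin{proof}
By Theorem \ref{ct}, $f$ separates the two points of every line of $\cL$. The lines of $\cL$ that are spanned by a geodesic through the identity form a compact set. Hence there is $R$ such that, for every geodesic $(x_i)_{i\in\Z}$ spanning a line of $\cL$, the points $\rho(x_i)o$ lie within $R$ of a single geodesic of $\Hp^3$. Identify that geodesic with $\R$, and let $p_i$ be the projection of $\rho(x_i)o$ to it.

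There is a uniform $C>0$ with $|p_{i+1}-p_i|\leq C$. Since $\rho$ is discrete and faithful, there is a uniform $m$ such that $|p_i-p_j|\leq C$ implies $|i-j|\leq m$. If $i+m<h<j-m$, then $p_h$ lies between $p_i$ and $p_j$, since otherwise the sequence would come within $C$ of one of them at a forbidden index. An interval of length $C$ contains at most $m+1$ terms. So $|i-j|$ is bounded by a fixed affine function of $|p_i-p_j|$.
\end{proof}

\section{Necessary conditions}\label{necessary}

Call a non-trivial element $\gamma\in\Gamma$ a \emph{twistor} if there is an automorphism $\phi$, of infinite order in $\Out$, such that $\sigma\circ\phi^q=\sigma$ whenever $\sigma(\gamma)^q=1$.

\begin{lemma}\label{twistors}
A non-trivial element $\gamma$ is a twistor in each of the following situations:
\begin{enumerate}[(a)]
\item $\gamma\in A$, where $\Gamma=A*B$ with $A$ non-cyclic and $B$ non-trivial;
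\item $\gamma\in A$, where $\Gamma=A*\langle t\rangle$;
\item $\gamma$ is the core of a primitive essential annulus in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), let $\phi$ fix $A$ and conjugate $B$ by $\gamma$. If $\phi^n$ is inner, the conjugating element centralizes $A$ and so is trivial. Then $\gamma^n$ centralizes $B$, which forces $n=0$. In (b), let $\phi$ fix $A$ and send $t$ to $t\gamma$. The elements $t\gamma^n$ are pairwise non-conjugate.

In (c), $\Gamma$ is an amalgam or an HNN extension over $\langle\gamma\rangle$, and we take for $\phi$ the Dehn twist, which is given by the same formulas. The vertex groups are non-cyclic. For an amalgam this holds because the annulus is primitive and not boundary parallel, and for an HNN extension because $\Gamma$ is hyperbolic. So an inner power of $\phi$ is the identity, and again it must be the zeroth power.
\end{proof}

\begin{lemma}\label{harnack}
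Suppose that $\rho\in\AH$ lies in a domain of discontinuity. Then no twistor is parabolic under $\rho$, and for every $R$ only finitely many conjugacy classes of twistors satisfy $\ell_\rho(\gamma)\leq R$.
\end{lemma}

\begin{proof}
Let $U$ be a connected smooth neighbourhood of $\rho$ inside the domain, and choose a convex cocompact $\sigma_0\in U$. Let $\gamma$ be a twistor. The holomorphic function ${\rm tr}^2\gamma$ on $U$ does not take a value in $[0,4]$ at $\sigma_0$. If it took such a value elsewhere, it would be non-constant and hence open. Then $\sigma(\gamma)$ would have finite order for some $\sigma\in U$, and $\sigma$ would have infinite stabilizer in $\Out$. This is impossible.

Thus $\gamma$ is loxodromic throughout $U$, and $\sigma\mapsto\ell_\sigma(\gamma)$ is a positive pluriharmonic function. By Harnack's inequality, $\ell_{\sigma_0}(\gamma)\leq C\ell_\rho(\gamma)$ with $C$ independent of $\gamma$. Only finitely many conjugacy classes have bounded length under $\sigma_0$, and the Lemma follows.
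\end{proof}

\begin{proposition}\label{nec}
A mobile point $\rho\in\AH$ lies in no domain of discontinuity.
\end{proposition}

\begin{proof}
We check that the conclusion of Lemma \ref{harnack} fails. In case (i), a twistor is parabolic by Lemma \ref{twistors}(c).

In case (ii), the disc $D$ gives a free splitting of $\Gamma$. If $D$ separates, the side containing $\lambda$ has non-cyclic fundamental group. By Lemma \ref{twistors}(a) and (b), every non-trivial element carried by the component of $M_\rho-D$ containing $\lambda$ is a twistor. If $\lambda$ is a closed curve, we obtain a parabolic twistor. Otherwise $\lambda$ fills a surface $F$, and $\partial D$ can be isotoped off $F$. The curves in $F$ whose geodesics have bounded length and leave every compact set then give infinitely many conjugacy classes of twistors of bounded length.

In case (iii) we use the same curves. They are non-peripheral in $F$, so each is the core of a primitive essential annulus in $F\times[0,1]$.
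\end{proof}

\section{The action of $\Out$}\label{action}

In this Section we prove the following.

\begin{proposition}\label{proper}
The group $\Out$ acts properly discontinuously on $\cO$.
\end{proposition}

We use two compactness statements. The first is \cite[Claim 7.1]{al}.

\begin{lemma}\label{conj}
Let $a_n\to a$ and $b_n\to b$ in $\PSL$, where $a$ and $b$ are loxodromic with no common fixed point. If $h_na_nh_n^{-1}$ and $h_nb_nh_n^{-1}$ converge, then $h_n$ is bounded.
\end{lemma}

\begin{lemma}\label{paulin}
Let $H$ be generated by a finite set $\Sigma$, and let $\phi_n:H\to\Gamma$ be homomorphisms. Suppose that $\|\phi_n(s)\|$ is bounded for every $s\in\Sigma$, and that for all distinct $s,t\in\Sigma$ one of the sequences $\|\phi_n(st)\|$, $\|\phi_n(st^{-1})\|$ is bounded. Then the $\phi_n$ fall into finitely many conjugacy classes.
\end{lemma}

\begin{proof}
Otherwise a subsequence converges, after rescaling, to an action of $H$ on an $\R$-tree with no global fixed point, see \cite{paulin}. Each $s\in\Sigma$ has a fixed point. If the fixed sets of $s$ and $t$ were disjoint, both $st$ and $st^{-1}$ would be hyperbolic. So these finitely many subtrees meet pairwise and have a common point, a contradiction.
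\end{proof}

\begin{proof}[Proof of Proposition \ref{proper}]
Suppose not. Then there are automorphisms $\phi_n$, distinct in $\Out$, representations $\sigma_n$ and elements $g_n\in\PSL$ such that $\sigma_n$ and $g_n(\sigma_n\circ\phi_n)g_n^{-1}$ both converge to representations in $\cO$. We may assume that the $\sigma_n$ are stable with a common constant $K$. If the axis of $\gamma$ lies in $\cL$, so does that of $\phi_n(\gamma)$, and \eqref{displace} gives
\begin{equation}\label{bounded}
\sup_n\|\phi_n(\gamma)\|\leq K\sup_n\ell_{\sigma_n\circ\phi_n}(\gamma)<\infty.
\end{equation}

In the general case, take for $\Sigma$ a union of generating sets of the $k$ factors, with one generator for each cyclic factor. Each generator, and each non-trivial product of two generators, is separable. Lemma \ref{paulin} then contradicts the choice of the $\phi_n$.

Now consider the one-ended and sporadic cases. We call a vertex of $T$ \emph{large} if its stabilizer is non-cyclic. For a large vertex $v$, the restrictions $\phi_n|G_v$ fall into finitely many conjugacy classes. In the sporadic case this follows from \eqref{bounded} and Lemma \ref{paulin}, since all axes of $G_v$ lie in $\cL$. For a rigid vertex it holds by definition. For a surface vertex, choose generators represented by simple loops that meet only at the base point. For any two of them, one of $st$ and $st^{-1}$ is freely homotopic to a simple closed curve, and Lemma \ref{paulin} applies again.

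Pass to a subsequence and replace $\phi_n$ by $\phi_n\phi_1^{-1}$. Then $\phi_n$ acts on each large vertex group $G_v$ as conjugation by a unique element $u_{n,v}$. After composing with inner automorphisms, we may assume that $u_{n,v_0}=1$ for one large vertex $v_0$. Lemma \ref{conj}, applied to two elements of $G_{v_0}$, shows that $g_n$ is bounded. So we may assume that $\sigma_n\circ\phi_n$ itself converges. The same Lemma, applied to $G_v$, now shows that $\sigma_n(u_{n,v})$ is bounded for every large $v$.

\begin{claim}
Let $v$ and $w$ be large vertices that are adjacent, or adjacent to a common vertex with cyclic stabilizer. Then $u_n=u_{n,v}^{-1}u_{n,w}$ takes finitely many values.
\end{claim}

\begin{proof}
In the one-ended case, $G_v\cap G_w$ contains a non-trivial element $z$ of an edge group, and $u_n$ commutes with $z$. So $u_n$ is a power of the generator $z_0\in\cA$ of the centralizer of $z$. Since $\sigma_n(u_n)$ is bounded, \eqref{displace} bounds the exponent.

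In the sporadic case, $\phi_n$ induces an automorphism of $T$ sending $v$ to $u_{n,v}v$ and $w$ to $u_{n,w}w$. So $v$ and $u_nw$ are adjacent. Fix two distinct points in $\partial G_v$ and two in $\partial G_w$. By hyperbolicity, one of the first two points, $\xi$, has bounded Gromov product with $u_n$ at the identity. Likewise one of the other two, $\zeta$, has bounded Gromov product with $u_n^{-1}$. If $|u_n|$ is large, a geodesic from $\xi$ to $u_n\zeta$ therefore passes uniformly close to both $1$ and $u_n$. Its itinerary is a single edge, so stability gives $d(o,\sigma_n(u_n)o)\geq|u_n|/K-C$ with $C$ independent of $n$. Hence $|u_n|$ is bounded.
\end{proof}

By induction on the distance from $v_0$, the element $u_{n,v}$ takes finitely many values for every large $v$. Let $s\in\Gamma$. Comparing the actions of $\phi_n$ on $G_{v_0}$ and on $sG_{v_0}s^{-1}$ gives $\phi_n(s)=u_{n,sv_0}s$. Thus $\phi_n$ takes finitely many values on a generating set, a contradiction.
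\end{proof}

\section{Incompressible boundary}\label{incomp}

\begin{proposition}\label{stab1}
If $\Gamma$ is one-ended and $\rho\in\AH$ is not mobile, then $\rho$ is stable.
\end{proposition}

Put $N=M_\rho$, which has incompressible boundary. An essential annulus splits $\Gamma$ over its core. Conversely, the usual transversality argument produces from any cyclic splitting an essential annulus whose core lies in the edge group. So $\cA$ consists of the elements that have a power conjugate to a power of the core of an essential annulus.

We can therefore describe $\cL$ using the characteristic submanifold of $(N,\partial N)$. Give the base $B$ of each $I$-bundle a hyperbolic metric with geodesic boundary. Every simple closed geodesic of $B$ lies in $\cA$. Since $\pi_1(B)$ is quasi-convex, each line of $\cL$ is of one of two kinds: it is the axis of the core of a solid torus, or it is a translate of a lift of a leaf of a geodesic lamination on some $B$.

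\begin{claim}\label{noparab}
No element of $\cA$ is parabolic under $\rho$.
\end{claim}

\begin{proof}
Otherwise there are a parabolic curve $c$ and an essential annulus whose core is $c^m$. We show that $m=\pm1$, so that (i) holds.

Use a convex cocompact uniformization to identify $\partial\widetilde N$ with an open subset of $\widehat\C$. The element $c$ preserves a lift $\widetilde c$ of the curve $c$, which lies in a component $\Pi$ of $\partial\widetilde N$. Take a lift of the annulus that is invariant under $c^m$. Its two boundary lines lie in different components of $\partial\widetilde N$, so one of them, $\widetilde a$, lies outside $\Pi$. In the torus $(\widehat\C-{\rm Fix}(c))/\langle c\rangle$, the lines $\widetilde c$ and $\widetilde a$ project to disjoint essential simple closed curves. These curves are homotopic, and they represent $c$ and $c^m$ in the deck group. Hence $m=\pm1$.
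\end{proof}

\begin{proof}[Proof of Proposition \ref{stab1}]
Suppose that $\rho$ is not stable. By Lemma \ref{criterion}, a line of $\cL$ shares an endpoint with a leaf of the lift of some component $\lambda$ of $E(\rho)$. These leaves are uniform quasi-geodesics in $\widetilde N$. Translating points further and further along the common ray back to a compact set and passing to a limit, we find a leaf $l$ of $\widetilde\lambda$ that belongs to $\cL$.

If $\lambda$ is a closed curve, then $l$ is the axis of a parabolic element. A periodic line of $\cL$ is the axis of the core of a solid torus or of a closed leaf in some $B$. So this element lies in $\cA$, contrary to Claim \ref{noparab}.

Hence $\lambda$ fills a surface $F$ and $l$ is not periodic. Then $l$ is a lift of a leaf of a lamination $\nu$ on some $B$. Let $\widetilde F$ be the lift of $F$ containing $l$, let $H$ be its stabilizer, and let $K$ be the relevant conjugate of $\pi_1(B)$. By Lemma \ref{halfleaf}, $H\cap K$ has finite index in $H$. The $(H\cap K)$-orbit of any leaf of $\widetilde\lambda\cap\widetilde F$ is dense among these leaves. They therefore correspond to leaves of a minimal sublamination $\mu$ of $\nu$, which is not a closed curve.

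Suppose that $F$ has a boundary curve $c$. The crown of $\lambda$ along $c$ lifts to a bi-infinite chain of leaves, consecutive ones being asymptotic, which is invariant under a power of $c$ lying in $K$. In $\widetilde\mu$, two asymptotic leaves are consecutive sides of a complementary region, and no leaf bounds two such regions. So the whole chain bounds one region and covers a crown of $\mu$. The core geodesic of a crown is simple, see \cite[Chapter 4]{cb}. Hence $c\in\cA$, again contrary to Claim \ref{noparab}.

So $F$ is closed. Then $K$ is not free, $B$ is closed and $N$ is an $I$-bundle over $B$. If the bundle is a product, then (iii) holds. If it is twisted, then $\lambda$ and $\tau(\lambda)$ both lie in the preimage of $\nu$. As they are minimal and fill $F$, they coincide, which contradicts Theorem \ref{doubly}(b).
\end{proof}

\section{Compressible boundary}\label{comp}

\begin{proposition}\label{stab2}
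If $\Gamma$ is freely decomposable and $\rho\in\AH$ is not mobile, then $\rho$ is stable.
\end{proposition}

Throughout this Section $\rho$ is not mobile, $N=M_\rho$, and $\lambda$ is a component of $E(\rho)$. By Lemma \ref{criterion}, it suffices to show that no line of $\cL$ shares an endpoint with a leaf of $\widetilde\lambda$.

\subsection{Whitehead graphs}\label{whitehead}

Let $\cD$ be a disc system all of whose discs meet $\lambda$, with dual tree $T$. We take $\lambda$ and the boundaries of the discs to be geodesic for a hyperbolic metric on $\partial N$. The discs cut $\lambda$ into compact arcs, which fall into finitely many parallel families.

A vertex $v$ of $T$ corresponds to a lift $N_v$ of a piece. The boundary $\partial N_v$ is a sphere if $G_v$ is trivial and a union of planes otherwise. It carries one copy of a disc, which we call a \emph{scar}, for each edge of $T$ at $v$. Shrinking each scar to a vertex and each family of arcs to an edge, we obtain a locally finite $G_v$-invariant graph $W_v$ embedded in $\partial N_v$. This is the \emph{Whitehead graph} of $\lambda$ at $v$. Since geodesics form no bigons, no loop of $W_v$ bounds a disc without vertices in its interior.

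An edge of $W_v$ with distinct endpoints determines a path of length two in $T$, which we call a \emph{turn}. There are finitely many $\Gamma$-orbits of turns. If no $W_v$ has a loop, then every half-leaf of $\widetilde\lambda$ follows a geodesic ray of $T$, and its endpoint is the corresponding end of $T$. As half-leaves are dense in $\lambda$, this ray contains a translate of every turn.

\begin{proof}[Proof of Proposition \ref{stab2} in the sporadic case]
Let $\cD=\{D\}$ be as in Section \ref{splittings}. The disc $D$ cuts off no solid torus, so it meets $\lambda$ because (ii) fails.

Suppose that some $W_v$ has a loop. In the boundary of the corresponding piece, it projects to a simple null-homotopic loop based at one copy $x$ of $D$. The disc bounded by this loop must contain the other copy $x'$. An arc from $x'$ to itself inside this disc would form a bigon, so every arc leaving $x'$ ends on $x$. Counting the loop as well, the arcs ending on $x$ have greater total measure than those ending on $x'$. This is absurd, since both measures equal $i(\lambda,\partial D)$.

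So there are no loops, and the endpoints of leaves of $\widetilde\lambda$ are ends of $T$. No endpoint of a line of $\cL$ is an end of $T$.
\end{proof}

\subsection{Incompressibility of a single component}

For the rest of this Section we are in the general case. We first extend the bound of Theorem \ref{doubly}(a) to all essential discs.

\begin{lemma}\label{eta}
There is $\eta>0$ such that $i(\lambda,\partial D)\geq\eta$ for every essential disc $D$ in $N$.
\end{lemma}

\begin{proof}
We first show that every component of $E(\rho)$ meets every essential disc. Suppose that some component misses $D$. Since (ii) fails, $D$ cuts off a solid torus $V$ containing that component. The other side of $D$ has a fundamental group that is cyclic or freely decomposable, so it contains an essential disc $D'$, which we may take disjoint from $D$. Either $D'$ is non-separating, or the side of $D'$ containing $V$ has non-cyclic fundamental group. So (ii) holds with $D'$, a contradiction.

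This proves the Lemma when $\lambda$ is a closed curve. If $\lambda$ fills a component of $\partial N$, then every essential disc has its boundary on that component, and we apply Theorem \ref{doubly}(a). So assume that $\lambda$ fills a surface $F$ with non-empty boundary $Q$. The curves of $Q$ are parabolic and meet every essential disc, so the components of $\partial N-Q$ are incompressible. Their lifts to $\partial\widetilde N$ are thus simply connected and quasi-isometrically embedded in $\widetilde N$.

Suppose that $i(\lambda,\partial D_n)\to0$ for essential discs $D_n$. A Hausdorff limit of the curves $\partial D_n$ does not cross $\lambda$. By Casson's criterion, in the form of \cite[Th\'eor\`eme B1]{lec}, this limit has a \emph{homoclinic} leaf $h$. This means that a lift $\widetilde h$ to $\partial\widetilde N$ contains pairs of points that are arbitrarily far apart along $\widetilde h$ and a bounded distance apart in $\widetilde N$.

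If $h$ did not cross $Q$, then $\widetilde h$ would be a quasi-geodesic, which is not homoclinic. So $h$ crosses $Q$. A geodesic that enters $F$ across $Q$ and does not cross $\lambda$ runs out a spike of a crown, and is asymptotic to a leaf of $\lambda$. Hence $h$ crosses $Q$ at most twice, and one end of $\widetilde h$ runs out a spike in a lift $\widetilde F$ of $F$, towards a point $\xi\in\partial\Gamma$. The other end eventually lies in a lift $\widetilde F'$ of a component of $\partial N-Q$. Both ends are quasi-geodesic rays, so the other end also converges to $\xi$.

\begin{claim}
The surfaces $\widetilde F$ and $\widetilde F'$ are distinct.
\end{claim}

\begin{proof}
Otherwise both ends of $\widetilde h$ run out the same spike. Join them by a short arc far out in that spike. The resulting loop projects to a closed curve in $\partial N-\lambda$ that is null-homotopic in $N$. This curve is essential in $\partial N$, because it consists of a long geodesic segment and a short arc. The Loop Theorem now gives an essential disc disjoint from $\lambda$, contrary to the first paragraph of the proof.
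\end{proof}

By Lemma \ref{halfleaf}, a finite index subgroup of the stabilizer of $\widetilde F$ also preserves $\widetilde F'$. Let $F''$ be the corresponding finite cover of $F$, and let $Y$ be the complement in $\partial N$ of an open regular neighbourhood of $Q$. We obtain a $\pi_1$-injective map $(F''\times I,F''\times\partial I)\to(N,Y)$. By the Claim it is not homotopic into $Y$. So $F$ is a component of the horizontal boundary of an $I$-bundle $J$ in the characteristic submanifold of $(N,Y)$, and the lift of $J$ that meets $\widetilde F$ has its opposite side in $\widetilde F'$.

Each vertical boundary annulus of $J$ has a curve of $Q$ as its core. Since (i) fails, these annuli are parallel into $\partial N$, and so $N$ is homeomorphic to $J$. If $J$ is a product, then (iii) holds. If $J$ is twisted, then $\widetilde F'$ is also a lift of $F$, and the second end of $\widetilde h$ is also asymptotic to a leaf of $\widetilde\lambda$. Then $\lambda$ and $\tau(\lambda)$ have asymptotic leaves. Being minimal, they coincide, which contradicts Theorem \ref{doubly}(b).
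\end{proof}

\subsection{Cut and paste}

We now choose the disc system. When $G_v$ is infinite, the graph $W_v$ is usually disconnected, since its edges cannot pass from one plane of $\partial N_v$ to another. The following condition replaces the usual absence of cut vertices. If $G_v$ is trivial, we call $W_v$ \emph{robust} when it is connected and remains so after any one vertex is deleted. If $G_v$ is infinite, we call $W_v$ \emph{robust} when all its components are infinite and remain so after any one vertex is deleted. A robust graph has no loops, because a loop separates vertices of a sphere, or encloses finitely many vertices of a plane.

\begin{lemma}\label{robust}
There is a disc system for which every $W_v$ is robust.
\end{lemma}

\begin{proof}
With $\eta$ as in Lemma \ref{eta}, put
\[
\kappa(\cD)=\sum_{D\in\cD}\big(i(\lambda,\partial D)-\eta/2\big)>0,
\]
and choose $\cD$ with $\kappa(\cD)<\inf\kappa+\eta/2$. Observe that a simple closed curve in the boundary of a piece bounds an essential disc of $N$ if it misses the scars and either separates scars of a sphere, or bounds a disc containing a scar in a surface of positive genus.

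Suppose that $W_v$ is disconnected (for a sphere) or has a finite component (for a plane). A finite component is disjoint from its translates under the torsion-free group $G_v$. So a boundary curve of a regular neighbourhood of a suitable component projects to the boundary of an essential disc missing $\lambda$. This is impossible.

Next suppose that robustness fails when a vertex $x$ is deleted. Let $C$ be a component of $W_v-x$, chosen to be finite when $G_v$ is infinite. Let $C'$ be another component adjacent to $x$, chosen to be infinite when $G_v$ is infinite. Both exist by the previous paragraph.

\begin{claim}
The set $C\cup\{x\}$ is disjoint from its translates by non-trivial elements $g\in G_v$.
\end{claim}

\begin{proof}
Suppose that $gx\in C$. If $x\in gC$, then $gC$ contains the infinite set $C'$, which is adjacent to $x$ and avoids $gx$. If $x\notin gC$, then the connected set $gC\cup\{gx\}$ avoids $x$ and lies in $C$. Both contradict the finiteness of $C$. So $C$ contains no translate of $x$, and $C$ and $gC$ are components of $W_v-G_vx$. They are distinct because $g$ has infinite order and acts freely on the scars.
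\end{proof}

Consider the subgraph formed by $C$, the vertex $x$ and the edges between them. Follow the boundary of its complementary region containing $C'$, staying slightly inside that region except at $x$. This gives a simple closed curve that meets $W_v$ only at $x$ and separates $C$ from $C'$. By the Claim, it projects to a simple arc in $\partial N$. This arc is disjoint from $\lambda$, its interior is disjoint from $\cD$, and its endpoints lie on the disc $D\in\cD$ corresponding to $x$.

Joining the arc to the two halves of $\partial D$ gives two curves. They bound essential discs $D'$ and $D''$, and
\[
i(\lambda,\partial D')+i(\lambda,\partial D'')\leq i(\lambda,\partial D).
\]
The discs $D$, $D'$ and $D''$ cobound a ball. Cutting along $D'$ and $D''$ only splits balls off a piece, and regluing along $D$ attaches that ball to a different piece. So if we replace $D$ by $D'$ and $D''$ and discard parallel copies, we again have a disc system. This lowers $\kappa$ by at least $\eta/2$, a contradiction.
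\end{proof}

The last step is a version of Whitehead's cut vertex lemma. Fix a disc system as in Lemma \ref{robust}.

\begin{lemma}\label{notsep}
If the itinerary of the axis of $\gamma$ contains a translate of every turn, then $\gamma$ is not separable.
\end{lemma}

\begin{proof}
Suppose that $\gamma\in A$, where $\Gamma=A*B$ is a non-trivial free splitting. An edge of the Bass--Serre tree of this splitting divides $\partial\Gamma$ into two non-empty open and closed sets, which we regard as two colours. Every translate of $\partial A$ is monochromatic. In particular, the two endpoints of each translate of the axis of $\gamma$ have the same colour.

By Section \ref{splittings}, there is a non-empty finite subtree $T_0\subset T$ such that $\partial_e$ is monochromatic for every edge $e$ leaving $T_0$. Take $T_0$ minimal. Let $v$ be an extremal vertex of $T_0$, and let $x$ be the edge of $T_0$ at $v$; if $T_0=\{v\}$, there is no such edge and nothing is deleted below. Each vertex $e$ of $W_v-x$ is an edge leaving $T_0$, and so it has the colour of $\partial_e$. Two vertices that are adjacent in $W_v-x$ have the same colour, because a translate of the axis of $\gamma$ passes through both edges.

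If $G_v$ is trivial, then $W_v-x$ is connected, and all its vertices have the same colour. If $G_v$ is one-ended, then $\partial G_v$ is connected and hence monochromatic, and all but finitely many vertices of $W_v-x$ share its colour. Every component of $W_v-x$ is infinite, so all of the vertices do.

In both cases the part of $\partial\Gamma$ on the $v$ side of $x$ is monochromatic, and $v$ can be removed from $T_0$. If $T_0=\{v\}$, we find instead that $\partial\Gamma$ is monochromatic. Either conclusion is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stab2} in the general case]
Suppose that a line of $\cL$ shares an endpoint with a leaf of $\widetilde\lambda$. The graphs $W_v$ have no loops. By Section \ref{whitehead}, the itinerary of the line contains a finite path that includes a translate of every turn. This is an open condition, so it also holds for the axis of some separable element. This contradicts Lemma \ref{notsep}.
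\end{proof}

\section{Proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Proposition \ref{nec}. The set $\cO$ is a domain of discontinuity by Proposition \ref{proper}. It contains every point of $\AH$ that is not mobile by Propositions \ref{stab1} and \ref{stab2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
Let $\rho\in\partial\AH$ uniformize $N$, so that $E(\rho)$ is non-empty. If $N$ is the product of a closed surface and an interval, then $\rho$ satisfies (i) when it has a cusp, and (iii) otherwise. If $\partial N$ has two compressible components, then any component of $E(\rho)$ misses an essential disc whose boundary lies on a different component of $\partial N$, and (ii) holds. In both cases $\rho$ is mobile.

Conversely, suppose that $N$ is of neither kind. Let $S$ be the compressible component of $\partial N$ if there is one, and any component otherwise. Choose a minimal lamination $\lambda$ filling $S$. We require $\lambda$ to lie in the Masur domain if $S$ is compressible; this domain is non-empty and open \cite{otal}. We require $\tau(\lambda)\neq\lambda$ if $N$ is a twisted $I$-bundle over a closed surface.

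By the realization theorem of \cite{ns,oh}, some $\rho$ uniformizing $N$ has no cusps and satisfies $E(\rho)=\lambda$. Condition (i) fails because there are no parabolics. Condition (ii) fails because every essential disc has its boundary on $S$, and (iii) fails because $N$ is not a product over $S$. Hence $\rho\in\cO\cap\partial\AH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
If $M$ is the product of a closed surface and an interval, then so is every $M_\rho$, and Theorem \ref{types} shows that no domain of discontinuity meets $\partial\AH$.

Otherwise, note that $\cO$ contains the convex cocompact representations, which are not mobile. By Theorems \ref{types} and \ref{main}, it suffices to find a manifold $N$ with fundamental group $\Gamma$ that satisfies the conditions of Theorem \ref{types}. If $\partial M$ is incompressible, take $N=M$. If not, cut $M$ along a disc system and choose one boundary component of each piece that is not a ball. Let $N$ be the boundary connected sum, along the chosen components, of these pieces and a handlebody of the appropriate genus. Then $N$ is irreducible, has fundamental group $\Gamma$ and has exactly one compressible boundary component. It is hyperbolizable by Thurston's theorem.
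\end{proof}

The exception for solid tori in condition (ii) cannot be removed. Let $\Gamma=A*\langle t\rangle$ with $A$ one-ended, and let $\rho$ be a Klein combination of a convex cocompact representation of $A$ with a parabolic $\rho(t)$. The parabolic curve misses a separating disc, but it crosses the non-separating disc of Section \ref{splittings}. The proof in Section \ref{whitehead} uses nothing more, so $\rho\in\cO$. For these groups, requiring stability along all proper free factors, as in \cite{minsky,lee2}, would therefore give a strictly smaller set of Kleinian groups.

\begin{thebibliography}{99}
\footnotesize
\bibitem{agol} I. Agol, Tameness of hyperbolic 3-manifolds, arXiv:math/0405568.
\bibitem{al} J. W. Anderson and C. Lecuire, Strong convergence of Kleinian groups: the cracked eggshell, \emph{Comment. Math. Helv.} 88 (2013).
\bibitem{bon} F. Bonahon, Bouts des vari\'et\'es hyperboliques de dimension 3, \emph{Ann. of Math.} 124 (1986).
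\bibitem{bow} B. H. Bowditch, Cut points and canonical splittings of hyperbolic groups, \emph{Acta Math.} 180 (1998).
\bibitem{cg} D. Calegari and D. Gabai, Shrinkwrapping and the taming of hyperbolic 3-manifolds, \emph{J. Amer. Math. Soc.} 19 (2006).
\bibitem{can} R. D. Canary, Ends of hyperbolic 3-manifolds, \emph{J. Amer. Math. Soc.} 6 (1993).
\bibitem{survey} R. D. Canary, Dynamics on character varieties: a survey, arXiv:1306.5832.
\bibitem{cls} R. D. Canary, M. Lee and M. Stover, Amalgam Anosov representations, \emph{Geom. Topol.} 21 (2017).
\bibitem{cm} R. D. Canary and A. Magid, Dynamics on $\PSL$-character varieties: 3-manifolds with toroidal boundary components, arXiv:1110.6567.
\bibitem{cs} R. D. Canary and P. A. Storm, Moduli spaces of hyperbolic 3-manifolds and dynamics on character varieties, \emph{Comment. Math. Helv.} 88 (2013).
\bibitem{cb} A. Casson and S. Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, Cambridge University Press, 1988.
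\bibitem{js} W. Jaco and P. Shalen, Seifert fibered spaces in 3-manifolds, \emph{Mem. Amer. Math. Soc.} 220 (1979).
\bibitem{jkol} W. Jeon, I. Kim, K. Ohshika and C. Lecuire, Primitive stable representations of free Kleinian groups, \emph{Israel J. Math.} 199 (2014).
\bibitem{joh} K. Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.
\bibitem{kap} M. Kapovich, \emph{Hyperbolic manifolds and discrete groups}, Birkh\"auser, 2001.
\bibitem{kl} I. Kim and M. Lee, Separable-stable representations of a compression body, arXiv:1311.1255.
\bibitem{lec} C. Lecuire, Plissage des vari\'et\'es hyperboliques de dimension 3, \emph{Invent. Math.} 164 (2006).
\bibitem{lee1} M. Lee, Dynamics on the $\PSL$-character variety of a twisted $I$-bundle, arXiv:1103.3479.
\bibitem{lee2} M. Lee, Dynamics on the $\PSL$-character variety of a compression body, arXiv:1307.0859.
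\bibitem{lev} G. Levitt, Automorphisms of hyperbolic groups and graphs of groups, \emph{Geom. Dedicata} 114 (2005).
\bibitem{minsky} Y. N. Minsky, On dynamics of ${\rm Out}(F_n)$ on ${\rm PSL}_2(\C)$ characters, \emph{Israel J. Math.} 193 (2013).
\bibitem{mj} M. Mj, Cannon--Thurston maps for Kleinian groups, \emph{Forum Math. Pi} 5 (2017).
\bibitem{mjicm} M. Mj, Cannon--Thurston maps, \emph{Proceedings of the International Congress of Mathematicians}, 2018.
\bibitem{morgan} J. W. Morgan, On Thurston's uniformization theorem for three-dimensional manifolds, in \emph{The Smith conjecture}, Academic Press, 1984.
\bibitem{ns} H. Namazi and J. Souto, Non-realizability and ending laminations: proof of the density conjecture, \emph{Acta Math.} 209 (2012).
\bibitem{oh} K. Ohshika, Realising end invariants by limits of minimally parabolic, geometrically finite groups, \emph{Geom. Topol.} 15 (2011).
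\bibitem{otal} J.-P. Otal, \emph{Courants g\'eod\'esiques et produits libres}, Th\`ese d'\'Etat, Orsay, 1988.
\bibitem{paulin} F. Paulin, Outer automorphisms of hyperbolic groups and small actions on $\R$-trees, in \emph{Arboreal group theory}, Springer, 1991.
\bibitem{scott} P. Scott, Subgroups of surface groups are almost geometric, \emph{J. London Math. Soc.} 17 (1978); correction, 32 (1985).
\bibitem{ss} P. Susskind and G. A. Swarup, Limit sets of geometrically finite hyperbolic groups, \emph{Amer. J. Math.} 114 (1992).
\end{thebibliography}

\end{document}
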